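# Conformal dimension of small cancellation groups by linear interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mackay's upper bound for the conformal dimension of a small cancellation group, with a better constant and a weaker hypothesis. We extend a function outwards through the Cayley graph by linear interpolation along relators and apply Hölder's inequality once. We also reprove his matching lower bounds for random groups, by a single averaging step.

## 1. Introduction

Throughout, $\operatorname{Confdim}\partial G$ is the Ahlfors regular conformal dimension of the boundary of a hyperbolic group $G$, as in [M16].

**Known results.** Let $G$ be a one-ended group with a finite $C'(\lambda)$ presentation in which each generator occurs at most $k$ times in the relators. Mackay's main theorem [M16, Theorem 1.1] states that, for $\lambda\le 1/8$,
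$$\operatorname{Confdim}\partial G\le 1+\frac{\log(k-1)}{\log(\lfloor 1/(8\lambda)\rfloor+1)}.\tag{1}$$
He constructs branching walls and proves, by surgery on disc diagrams, that they are embedded, quasiconvex and separating. He then applies Bourdon and Kleiner's theory of elementary polygonal complexes [BK]. I know of no other proof of (1).

Combining (1) with constructions of round trees, Mackay estimated the conformal dimension of random groups with polynomially many relators and at densities $d<1/8$ [M16, Theorems 1.3, 1.5, 1.6]. Work of Frost and of Oppenheim has since extended his lower bound to all $d<1/2$; see [F, Corollary 1.3].

**What is new.**

**Theorem A.** *Let $G$ be a one-ended group with a finite $C'(\lambda)$ presentation, $0<\lambda<1/6$, in which each generator occurs at most $k$ times in the relators. Then*
$$\operatorname{Confdim}\partial G\le 1+\frac{\log(k-1)}{\log\left(\frac1{2\lambda}-2\right)}.$$

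For $\lambda\le1/8$ we have $\frac1{2\lambda}-2\ge\frac1{8\lambda}+1$, so Theorem A implies (1).

The whole proof is in Sections 3 and 4. It uses no walls, diagram surgery or polygonal subcomplexes. It quotes Greendlinger's lemma and the general description of conformal dimension by functions of finite energy, which [M16] also quotes.

Sections 5–7 are not needed for Theorem A. They treat random groups. Fix $m\ge2$ generators, put $q=2m-1$, and choose $n$ cyclically reduced relators independently and uniformly. "A.a.s." means with probability tending to 1 as $l\to\infty$.

**Theorem B.** *(i) Let $K\ge0$ and $\varepsilon>0$. With $n\asymp l^K$ relators of length at most $l$, a.a.s.*
$$2+K-(1+\varepsilon)\frac{\log\log l}{\log l}\le\operatorname{Confdim}\partial G\le 2+K+(K+1+\varepsilon)\frac{\log\log l}{\log l}.$$
*(ii) There is a universal constant $C$ such that, for $0<d<1/8$ and $n=\lfloor q^{dl}\rfloor$ relators of length $l$, a.a.s.*
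$$C^{-1}\frac{dl\log q}{|\log d|}\le\operatorname{Confdim}\partial G\le C\,\frac{dl\log q}{|\log d|}.$$

In (i), Mackay's constants are $5$ and $2(K+1)$. Part (ii) is his statement. Our lower bounds come from the vanishing of first $\ell^p$-cohomology, and need neither round trees nor perfect matchings.

**Credit for ideas.** Bounding conformal dimension by constructing functions of finite energy is the strategy of [BK]. Lemma 2 is a form of the projection lemma for systolic complexes [JŚ], applied to the nerve of the cells, which Wise showed to be systolic. We prove it directly. Contracting energy by averaging is a method of Gromov; see [NS]. The relator pattern we average over is one step of Mackay's round tree. The counting in Lemma 7 follows an idea of Calegari–Walker [CW] and Frost [F].

## 2. Two quoted results

Relators are cyclically reduced. The condition $C'(\lambda)$ says that distinct cyclic conjugates $r,r'$ of relators or their inverses have no common prefix of length at least $\lambda|r|$. Assume $\lambda<1/6$, so that $G$ is hyperbolic.

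Let $X$ be the Cayley graph. A *cell* is a closed path in $X$ labelled by a relator, regarded as a subgraph. Cells are simple cycles [LS, §V.4]. A reduced path common to distinct cells $R$ and $T$ has length less than $\lambda|T|$.

**Greendlinger's lemma** [LS, Theorems V.4.3–4.5]. *Let $\gamma$ be a nontrivial reduced closed path in $X$.*

1. *Some subpath of $\gamma$ runs along a cell $T$ for more than $(1-3\lambda)|T|$ edges.*
2. *If $\gamma$ is cyclically reduced and is not a cell, then the cyclic path $\gamma$ has non-overlapping subpaths $Q_j$, running along cells $T_j$, such that*
$$|Q_j|>\frac{2+\nu_j}{6}|T_j|,\qquad \nu_j\in\{1,2,3\},\qquad\sum_j\nu_j\ge6.$$

For $f:G\to\mathbb R$ and a set $Y$ of edges, put
$$E(Y)=\sum_{xy\in Y}|f(x)-f(y)|^p.$$
The *$p$-energy* of $f$ is $E(X)$.

**Energy criterion** ([BK, Theorem 3.8], building on Bourdon–Pajot, Keith–Kleiner and Carrasco Piaggio). *For any one-ended hyperbolic group, $\operatorname{Confdim}\partial G$ is the infimum of those $p\ge1$ for which the continuous functions on $G\cup\partial G$ of finite $p$-energy separate the points of $\partial G$.*

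## 3. Layers

**Lemma 1.** *Let $R_1,\dots,R_t$ be cells, with $t\ge2$ and indices modulo $t$. Let $J_i$ be a component of $R_i\cap R_{i+1}$, and suppose that $J_{i-1}\cap J_i=\emptyset$ for all $i$. Then there are at least six indices $i$ for which some cell meets all of $J_{i-1},J_i,J_{i+1}$.*

*Proof.* Choose vertices $x_i\in J_i$, called corners, and paths $\gamma_i$ in $R_i$ from $x_{i-1}$ to $x_i$, with least total length. Each $\gamma_i$ is reduced, and $0<|\gamma_i|\le|R_i|/2$. The loop $\gamma=\gamma_1\cdots\gamma_t$ is cyclically reduced: a backtrack at $x_i$ would use an edge of $J_i$, and sliding $x_i$ along that edge would shorten $\gamma$.

Suppose a subpath $Q$ of $\gamma$ runs along more than half of a cell $T$ and overlaps $\gamma_i$ in an edge. We claim that $T\ne R_i$. If $T=R_i$, any continuation of $Q$ into $\gamma_{i+1}$ stays in $J_i$, and so stops before $x_{i+1}$. The same holds at the other end. Sliding these two corners along $\gamma$ then gives another minimal choice with $Q\subset\gamma_i$. This contradicts $|\gamma_i|\le|R_i|/2$.

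Hence the corners cut $Q$ into paths shorter than $|T|/6$. If $|Q|>(2+\nu)|T|/6$, the interior of $Q$ contains at least $2+\nu$ consecutive corners. All but the first and last of them give indices as required. Greendlinger's lemma thus supplies six distinct indices, unless $\gamma$ is itself a cell. In that case each $\gamma_i$ is shorter than $|\gamma|/6$, so $t\ge7$, and every index works. ∎

The case $t=2$ shows that two distinct cells which meet do so in a single arc, possibly a vertex.

Assume now that every generator occurs in a relator, so that every edge lies in a cell. Let $\rho$ be the word metric on $G$ in which distinct vertices are adjacent when they lie on a common cell.

The *height* of a vertex $x$ is $\rho(1,x)$. The *level* of a cell is the least height of its vertices, so the vertices of a cell of level $n$ have height $n$ or $n+1$. Put $X_0=\{1\}$, and for $n\ge1$ let $X_n$ be the union of the cells of level less than $n$. This is a finite graph whose vertices are those of height at most $n$.

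**Lemma 2.** *Let $A$ and $B$ be cells of level $n$.*

*(a) If $A$ meets $B$, then $A\cap B$ contains a vertex of height $n$.*

*(b) If $A$ and $B$ both meet a cell $R$ of level $n+1$, then $A\cap B\cap R\ne\emptyset$.*

*Proof.* Suppose that (a) or (b) fails. Choose chains $A_0,\dots,A_n=A$ and $B_0,\dots,B_n=B$ in which consecutive cells meet and the subscript is the level. Take $(i,j)$ with $i+j$ maximal such that $J=A_i\cap B_j$ contains a vertex of height at most $n$. (The pair $(0,0)$ qualifies.) Consider the ring of cells
$$A_i,\dots,A_n,\ (R),\ B_n,\dots,B_j,$$
where $R$ is present only in case (b). The intersections of consecutive cells are:

- the bottom one, $J$;
- the middle ones, $A_{r-1}\cap A_r$ and $B_{r-1}\cap B_r$, whose vertices all have height $r$;
- the top ones, $A\cap B$ in case (a) and the disjoint sets $A\cap R$ and $R\cap B$ in case (b), whose vertices all have height $n+1$.

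By maximality, $J$ misses any middle intersection next to it. It also misses the top ones. Indeed, either $\min(i,j)<n$ and its vertices have height at most $n$, or we are in case (b) and $J=A\cap B$ misses $R$. So Lemma 1 applies.

A middle intersection that is not next to $J$ has neighbours whose heights differ by 2, and no cell meets both of these. This leaves only $J$, its two neighbours and at most two top intersections. That is at most five indices, contradicting Lemma 1. ∎

**Proposition 3.** *Each cell $R$ of level $n$ consists of four consecutive arcs: a base, a side, a top and a second side. The base and sides may be single vertices. Moreover:*

1. *The base is $R\cap X_n$, and has length less than $2\lambda|R|$.*
2. *If another cell $R'$ of level $n$ meets $R$, then the arc $R\cap R'$ meets the base and lies in the union of the base and sides.*
3. *The top has length more than $(1-4\lambda)|R|$.*

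*Proof.* For $n=0$ the base is $\{1\}$. For $n\ge1$, the set $R\cap X_n$ is the union of the arcs $R\cap A$ with $A$ of level $n-1$. These are shorter than $\lambda|R|<|R|/6$, and they meet pairwise by Lemma 2(b). So their union is an arc shorter than $2\lambda|R|$.

Each arc $R\cap R'$ in (2) meets the base by Lemma 2(a). Together these arcs therefore prolong the base by less than $\lambda|R|$ at each end. The prolongations are the sides, and the rest of $R$ is the top. ∎

In particular, the interior of the top of $R$ meets no other cell of level at most $n$. So distinct cells have tops with disjoint interiors.

## 4. Proof of Theorem A

A one-ended group is not free and has no free factor $\mathbb Z$. So $k\ge2$, and every generator occurs in a relator. Each edge lies in at most $k$ cells. Put
$$\beta=\frac{1-4\lambda}{2\lambda}=\frac1{2\lambda}-2>1,$$
and fix $p>1+\log(k-1)/\log\beta$. Then $\kappa=(k-1)\beta^{1-p}<1$.

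**Extension.** Let $N\ge1$, and let $f$ be any function on the vertices of $X_N$. For $n\ge N$, extend $f$ from $X_n$ to $X_{n+1}$ by this rule:

> On each cell of level $n$, make $f$ constant along the two sides and linear along the top.

The rule is consistent. Suppose a new vertex $x$ lies on two cells $R,R'$ of level $n$. By Proposition 3(2), we can follow the arc $R\cap R'$ from $x$ until it first reaches $X_n$, at a vertex $y$. This path lies in a side of each cell, so both cells assign to $x$ the value $f(y)$.

**Energy.** Let $R$ have level $n\ge N$, and let $u,v$ be the endpoints of its base. By Hölder's inequality,
$$E(\operatorname{top}R)=\frac{|f(u)-f(v)|^p}{|\operatorname{top}R|^{p-1}}\le\left(\frac{|\operatorname{base}R|}{|\operatorname{top}R|}\right)^{p-1}E(\operatorname{base}R)\le\beta^{1-p}E(\operatorname{base}R).$$
Let $E_n$ be the energy of the edges that lie in $X_n$ but not in $X_{n-1}$. Every edge of $\operatorname{base}R$ is such an edge. It lies in a cell of level $n-1$, and hence in at most $k-1$ cells of level $n$. The sides carry no energy. Summing over $R$ gives
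$$E_{n+1}\le\kappa E_n.$$
So $f$ has finite $p$-energy.

**Continuity.** Since $E_n$ decays exponentially, $f$ changes by $O(e^{-cr})$ across an edge at distance $r$ from 1 in $X$, for some $c>0$. A geodesic in $X$ has $O(r+1)$ such edges. If $x$ and $y$ tend to the same boundary point, the geodesics joining them eventually avoid any given ball, so $f(x)-f(y)\to0$. Thus $f$ extends continuously to $\partial G$.

**Separation.** The value of $f$ at a vertex of height $n+1>N$ is a convex combination of its values at $\rho$-neighbours of height $n$. By induction, if $x$ has height at least $N$, then $f(x)$ is a convex combination of values at vertices of height $N$ that lie on $\rho$-geodesics from 1 to $x$.

The word metric $\rho$ is hyperbolic. So there is $\delta$ such that $\rho$-geodesics with the same endpoints are $\delta$-close at equal times. Let $\sigma,\sigma'$ be $\rho$-geodesic rays from 1 to distinct points $\xi,\xi'\in\partial G$. Choose $N$ with $\rho(\sigma(N),\sigma'(N))>2\delta$.

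On $X_N$, let $f$ be the indicator function of the closed $\rho$-ball of radius $\delta$ about $\sigma(N)$. Its extension satisfies $f(\sigma(n))=1$ and $f(\sigma'(n))=0$ for all $n\ge N$. Hence $f(\xi)\ne f(\xi')$.

The energy criterion gives $\operatorname{Confdim}\partial G\le p$, which proves Theorem A. ∎

## 5. Tools for random groups

Write $\|\cdot\|$ for the $\ell^p(G)$ norm, and put $\tau_gf(x)=f(xg)$. For a finitely supported probability measure $\mu$ on words, put $\mu f=\sum_g\mu(g)\tau_gf$.

Fix two generators $a,b$ and an integer $s\ge1$. Let $W$ be the set of reduced words of length at most $s+2$ that begin and end with $b^{\pm1}$. For $f$ of finite $p$-energy, put
$$D(f)=\max_{w\in W}\|\tau_wf-f\|,\qquad\Psi(x)=\max_{|u|\le s}|f(xu)-f(x)|.$$
There are at most $2q^s$ nonempty reduced words of length at most $s$, and each is a product of three elements of $W$. So $W$ generates $G$, and
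$$\|\Psi\|\le6q^{s/p}D(f).\tag{2}$$
If $w\in W$ and $h,h'$ are reduced words beginning with $a$, then $h^{-1}wh'$ is reduced.

**Lemma 4.** *Let $G$ be infinite and hyperbolic. Suppose some $\mu$ satisfies $D(\mu f)\le\frac12D(f)$ for all $f$ of finite $p$-energy. Then $G$ is one-ended and $\operatorname{Confdim}\partial G\ge p$.*

*Proof.* We have $\|\mu f-f\|\le C_\mu D(f)$. So $\mu^if-f$ converges in $\ell^p$ to some $\phi$, and $D(f+\phi)=0$. Thus every function of finite $p$-energy is a constant plus an $\ell^p$ function, and so has a single limit at infinity. If $G$ had more than one end, a $\{0,1\}$-valued function changing across finitely many edges would contradict this. Now apply the energy criterion. ∎

**Lemma 5.** *Let $\alpha$ be the law of $g_\omega$, with $\omega$ uniform in a finite set. Split the pairs $(x,\omega)$, $x\in G$, into two classes. Suppose that:*

- *for each $x$, the pair $(x,\omega)$ is in the first class with probability at most $\theta$;*
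- *for each $y$, the pair $(yg_\omega^{-1},\omega)$ is in the second class with probability at most $\theta$.*

*Then $\alpha$ has norm at most $\theta^{1-1/p}+\theta^{1/p}$ on $\ell^p(G)$.*

*Proof.* By Hölder's inequality, a nonnegative matrix with row sums at most $r$ and column sums at most $c$ has norm at most $r^{1-1/p}c^{1/p}$. Apply this to each class. ∎

We will use one elementary fact about a random relator.

**(F)** *Given the letters outside a block of $t$ consecutive positions, the block spells any specified word with probability at most $q^{1-t}$.*

This holds because the block has at least $q^{t-1}$ fillings, all equally likely.

Put $P=\lceil3\log_q(nl)\rceil$, and suppose all relators have length at least $4P$. Then:

**(R)** *A.a.s. no word of length $P$ can be read at two different places in the cyclic relators and their inverses.*

To see this, fix two places. If they overlap with opposite directions, the overlap would be a nonempty reduced word equal to its inverse, which is impossible. Otherwise the letters outside the second place determine what it must spell, by periodicity if the places overlap. By (F), the total probability is at most $(2nl)^2q^{1-P}\to0$.

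## 6. Proof of Theorem B(i)

Implied constants in this section depend on $m$, $K$, $\varepsilon$ and the constants in $n\asymp l^K$. A.a.s. all relators have length at least $l/2$. Condition on their lengths, and let $\Lambda\asymp l^{K+1}$ be the total length.

By (R), the presentation is a.a.s. $C'(\lambda)$ with $\lambda=2P/l\asymp(\log l)/l$. The group is infinite: no relator contains $a^{\pm(P+1)}$, so $a$ has infinite order by Greendlinger's lemma. We verify the hypothesis of Lemma 4 for
$$s=1,\qquad p=2+K-(1+\varepsilon)\frac{\log\log l}{\log l}.$$
This gives the lower bound and one-endedness. Theorem A then gives the upper bound, since
$$\operatorname{Confdim}\partial G\le1+\frac{(K+1)\log l+O(1)}{\log l-\log\log l+O(1)}.$$

Put $L=8P$ and $\eta=2\lceil\sqrt{\log l}\,\rceil$. Then $q^\eta=l^{o(1)}$, but $q^\eta$ grows faster than any power of $\log l$. Let $\mu$ be uniform on the reduced words of length $\eta$ that begin with $a$.

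**Word frequencies.** Put $\pi_u=1/(2mq^{|u|-1})$. A.a.s. each reduced word $u$ with $1\le|u|\le2\eta$ occurs in the cyclic relators
$$\bigl(1+O(l^{-1/10})\bigr)\pi_u\Lambda\quad\text{times.}\tag{3}$$
Indeed, the non-backtracking transition matrix on letters is symmetric, with nontrivial eigenvalues $\pm1/q$. So, up to errors $O(q^{-\sqrt l})$, the word $u$ occurs at a given place with probability $\pi_u$, and at two places separated by at least $\sqrt l$ letters with probability $\pi_u^2$. The number of occurrences therefore has variance $O(\Lambda\sqrt l)$. It deviates from its mean by more than $\Lambda l^{-1/8}$ with probability $O(l^{-1/4})$. There are $l^{o(1)}$ words and $\pi_u=l^{-o(1)}$, so (3) follows.

In particular, every generator occurs in a relator, so Proposition 3 applies.

**Lemma 6.** *For each $x\in G$ there is a list of at most $\eta+1$ paths of length $\eta/2$ starting at $x$, with the following property. If $\sigma$ is a reduced path from $x$ to $y$ with $\eta\le|\sigma|\le L$, then $\sigma$ begins with a path listed for $x$, or its reverse begins with a path listed for $y$.*

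*Proof.* Fix a geodesic $\gamma_x$ in $X$ from each $x$ to 1. If $\gamma_x$ has length at least $\eta+P$, then at most one cell $T_x$ contains its part between times $\eta$ and $\eta+P$. List the reduced paths of length $\eta/2$ that follow $\gamma_x$ and then possibly run along $T_x$.

We may assume that $\sigma$ initially follows $\gamma_x$, and its reverse follows $\gamma_y$, for fewer than $\eta/2$ edges each. Cancel these common parts in $\gamma_x^{-1}\sigma\gamma_y$. What remains is a reduced closed path containing the nonempty middle part $\sigma'$ of $\sigma$.

This path has a subpath $Q$ along a cell $T$ with $|Q|>(1-3\lambda)|T|$. Each of the two geodesics contributes at most $|T|/2$ edges to $Q$. So for large $l$, each contributes more than $(\frac12-3\lambda)|T|-L>\eta+P$ edges. Hence $Q$ contains $\sigma'$ and $T=T_x$. So $\sigma$ begins with a listed path. ∎

Normalise $D(f)=1$ and fix $w\in W$. Let $\omega$ range over the occurrences of $a^{-1}wa$ in the cyclic relators. By (3), there are $N\asymp\Lambda$ of them. Around $\omega$ the relator reads $u_j^{-1}wv_j$, with $|u_j|=|v_j|=j$. Let $\alpha_j$ and $\beta_j$ be the laws of $u_j$ and $v_j$. Then
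$$\tau_w\mu f-\mu f=\tau_w(\mu-\beta_L)f+(\tau_w\beta_Lf-\alpha_Lf)+(\alpha_L-\mu)f.\tag{4}$$
We show that each term has norm $o(1)$.

**The outer terms.** By (3), $\alpha_\eta$ and $\mu$ are at total variation distance $O(l^{-1/10})$. So $\|(\alpha_\eta-\mu)f\|=O(\eta l^{-1/10})$.

Let $\eta\le j\le L$. By (3) again, $u_j$ has a given prefix or suffix of length $\eta/2$ with probability $O(q^{-\eta/2})$. By Lemma 6, Lemma 5 applies to $\alpha_j$ with $\theta=O(\eta q^{-\eta/2})$. Since $|\alpha_{j+1}f-\alpha_jf|\le\alpha_j\Psi$ pointwise, (2) gives
$$\|(\alpha_L-\alpha_\eta)f\|=O\bigl(L(\theta^{1-1/p}+\theta^{1/p})\bigr)=o(1).$$
The same argument applies to $\beta_j$.

**The middle term.** Its value at $x$ is $N^{-1}\sum_\omega\Delta(x,\omega)$, where
$$\Delta(x,\omega)=f(xwv_L)-f(xu_L).$$
The path labelled $u_L^{-1}wv_L$ from $xu_L$ passes through $x$ and lies on a cell $T=T(x,\omega)$. By (R), $x$ and $T$ determine $\omega$. Call $(x,\omega)$ *bad* if $x$ is interior to the top of $T$, and *good* otherwise.

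The base and sides of a cell form an arc shorter than $L$. So each cell arises from at most $L$ good pairs. For a good pair, the other arc of $T$ joining $xu_L$ to $xwv_L$ lies in the top, so $|\Delta|^p\le l^{p-1}E(\operatorname{top}T)$. The tops have disjoint interiors, and $E(X)=O(1)$. By Jensen's inequality,
$$\sum_x\Bigl|\frac1N\sum_{\omega\text{ good}}\Delta(x,\omega)\Bigr|^p\le\frac{Ll^{p-1}}{N}E(X)=O\bigl((\log l)^{-\varepsilon}\bigr).$$
Each $x$ belongs to at most one bad pair. So the corresponding sum for bad pairs is at most
$$N^{-p}\sum_\omega\|\Delta(\cdot,\omega)\|^p=O(N^{1-p}L^p)=o(1).$$

By (4), $D(\mu f)=o(1)$, uniformly in $f$. Lemma 4 completes the proof. ∎

## 7. Proof of Theorem B(ii)

We quote three facts, each holding a.a.s.

- For $d<1/2$, the group $G$ is infinite and hyperbolic [G, §9.B].
- For $d<1/2$, a visual metric gives $\operatorname{Confdim}\partial G\le\frac{16\,l\log q}{(1-2d)\log2}$ [M12, Proposition 1.7]. This bound is also quoted in [M16], where it gives the last assertion of Theorem 1.3.
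- For $d<1/5$ and fixed $\epsilon>0$, every nonempty cyclically reduced word that is trivial in $G$ shares a cyclic subword longer than $(1-5d/2-\epsilon)l$ with a relator or its inverse [O, the theorem on Dehn's algorithm]. For $d<1/8$ we may take this length to be $11l/16$.

**Lower bound.** Put
$$s=\lfloor dl/2000\rfloor,\qquad V=q^{2s},\qquad\eta=150s.$$
Choose distinct reduced words $z_1,\dots,z_V$ of length $3s$ that begin and end with $a$. Let $\mu$ be uniform on the words $h_i=z_i^{50}$, which have length $\eta$.

A relator begins with a given reduced word of length $t\le dl/2$ with probability at least $q^{-t}/(2m)$. So a.a.s. every word $h_i^{-1}wh_i$, with $w\in W$, begins some relator.

For fixed $w$, take the first relator beginning with $h_i^{-1}wh_i$. It has a cyclic conjugate $wv_iu_i^{-1}$, where $u_i$ and $v_i$ begin with $h_i$ and have lengths that are at most $l/2$ and independent of $i$. Thus $wv_i=u_i$ in $G$.

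**Lemma 7.** *A.a.s. the following holds for all $w\in W$ and $j\ge\eta$. Let $g_1,\dots,g_V$ be the prefixes of length $j$ of the $u_i$, or those of the $v_i$. Then the bipartite graph on $G\sqcup G$ with edges $(x,xg_i)$ is a forest.*

*Proof.* Fix $w$, $j$ and the choice of $u$ or $v$. Reveal the first $2\eta+|w|$ letters of every relator. This determines which relators are selected.

The $g_i$ have distinct prefixes of length $3s$. They also have distinct suffixes of length $10s$, except with probability at most $V^2q^{1-7s}=q^{1-3s}$. Indeed, if $j\le\eta+7s$, these suffixes contain the last copy of $z_i$, in the same position. Otherwise their last $7s$ letters are unrevealed, and (F) applies.

Now reveal the $g_i$, and assume their suffixes are distinct. Every relator still has an unrevealed arc of at least $l/2-2\eta$ letters.

A cycle in the graph gives a relation
$$g_{i_1}g_{i_2}^{-1}\cdots g_{i_{2t-1}}g_{i_{2t}}^{-1}=1$$
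in which cyclically consecutive indices are distinct. After cyclic reduction, each factor keeps at least $j-13s\ge75s$ letters. By the third quoted fact, the reduced cyclic word shares a subword of length $\lceil11l/16\rceil$ with a relator, after inverting the relation if necessary.

Such a subword meets at most $l/(75s)+2$ factors. It is determined by these factors, the sign of the first, and its starting position. So it belongs to a set, determined by the $g_i$, of at most
$$2l\,V^{l/(75s)+2}=2l\,q^{2l/75+4s}$$
words. At any position in a relator, it covers at least $3l/16-2\eta$ unrevealed letters, in at most two blocks. By (F), some word of this set occurs in a relator with probability at most
$$nl\cdot2l\,q^{2l/75+4s}\cdot q^{2-3l/16+300s}\le2l^2q^{2-l/60}.$$
Here we used $d<1/8$ and $s\le l/16000$.

Both failure probabilities remain $o(1)$ when summed over the $O(lq^s)$ initial choices. ∎

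Root each component of the forest, and assign each edge to its endpoint farther from the root. Each vertex receives at most one edge. So Lemma 5 applies with $\theta=1/V$. For $p\ge2$, averaging over the $g_i$ therefore has norm at most $2q^{-2s/p}$.

Since $wv_i=u_i$,
$$f(xwh_i)-f(xh_i)=\bigl(f(xwh_i)-f(xwv_i)\bigr)+\bigl(f(xu_i)-f(xh_i)\bigr).$$
Cut the parts of $u_i$ and $v_i$ after $h_i$ into blocks of length at most $s$, at the same positions for every $i$. At most $l/s$ blocks are needed in all. The block following a prefix $g_i$ contributes at most $\Psi(xg_i)$ or $\Psi(xwg_i)$. Averaging over $i$ and using (2) gives
$$D(\mu f)\le\frac ls\cdot2q^{-2s/p}\|\Psi\|\le\frac{12l}{s}\,q^{-s/p}D(f).$$
The factor equals $1/2$ when $p=s\log q/\log(24l/s)$, and this $p$ exceeds 2 for large $l$. By Lemma 4, $G$ is one-ended and
$$\operatorname{Confdim}\partial G\ge\frac{s\log q}{\log(24l/s)}\ge C^{-1}\frac{dl\log q}{|\log d|}.$$

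**Upper bound.** For $d\le1/32$, (R) gives the condition $C'(4d)$, and $\frac1{8d}-2\ge d^{-1/5}$. Theorem A then yields, for large $l$,
$$\operatorname{Confdim}\partial G\le1+\frac{5\log(nl)}{|\log d|}\le\frac{6\,dl\log q}{|\log d|}.$$
For $1/32<d<1/8$, the visual metric bound already has the required form. ∎
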